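# Sharpness of Cox percolation beyond finite range, including Poisson–Delaunay and Poisson–Voronoi streets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirsch, Jahnel and Muirhead proved that Cox percolation has a sharp phase transition when the environment has finite range, has bounded local intensity, and satisfies two connectivity conditions. We prove sharpness for a class of environments with infinite range and unbounded local intensity. It contains the Poisson–Delaunay street system, which they left open, and the Poisson–Voronoi street system. For both we also prove sharpness in the connection radius. When the local intensity is bounded, we allow unbounded random radii with light tails. Finally, we show that the original theorem holds without either connectivity condition.

## 1. Introduction

### 1.1 The model

Let $d\ge2$. Write $|\cdot|$ for the sup norm, $\|\cdot\|$ for the Euclidean norm and $B(x,r)$ for the open Euclidean ball. Put
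$$D_R(z)=z+[-R,R]^d,\quad D_R=D_R(0),\quad Q_z=z+[-\tfrac12,\tfrac12)^d,\quad T_n=\{x:|x|\ge n\}.$$
The letters $z,w$ denote points of $\mathbb Z^d$.

An *environment* is a random Borel measure $\Lambda$ on $\mathbb R^d$ with $\mathbb E\Lambda(Q_0)<\infty$ that is a $\mathbb Z^d$-equivariant function of an iid family $(Y_z)$. Let $\nu$ be a probability law on $(0,\infty)$ and put $\mu=\Lambda\otimes\nu$. Given $Y$, let $\eta$ be a Poisson process of intensity $\lambda\mu$, with conditional law $\mathbb P^\Lambda$. We identify a point $(x,r)$ with the ball $B(x,r)$, and let $O$ be the union of the balls of $\eta$.

Write $A\leftrightarrow A'$ if the two sets intersect or are joined by a path in $O$. Set
$$\theta_n=\mathbb P(D_1\leftrightarrow T_n),\qquad \theta=\lim_n\theta_n,\qquad \lambda_c=\inf\{\lambda:\theta(\lambda)>0\}.$$
The transition is *sharp* if:

1. for each $\lambda<\lambda_c$ there is $c>0$ with $\theta_n(\lambda)\le e^{-cn}$ for all large $n$;
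2. if $\lambda_c<\infty$, then $\liminf_{\lambda\downarrow\lambda_c}\theta(\lambda)/(\lambda-\lambda_c)>0$.

### 1.2 Previous results

For Lebesgue $\Lambda$, sharpness is known for bounded radii [MR, Z]. Unbounded radii are treated in [DRT2].

For random environments, the best result I know is that of Hirsch, Jahnel and Muirhead [HJM]. They prove sharpness for bounded radii under four assumptions: finite range of dependence on $Y$, a deterministic bound on $\Lambda(Q_0)$, a coverage condition, and almost sure essential connectedness at a fixed scale. They ask for three extensions [HJM, §3.3]: the Poisson–Delaunay network, unbounded radii, and sharpness in the radius.

Henry and Mörters [HM] recently proved sharpness for a related finite-range lattice model with finitely many vertex types. For Cox models with infinite range, non-triviality of $\lambda_c$ is known for stabilizing, asymptotically essentially connected environments [HJC] and for Poisson lines [HJ].

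### 1.3 New results

Call a function $\varepsilon(R)$ *negligible* if $\varepsilon(R)e^{CR^{d-1}}\to0$ as $R\to\infty$, for every $C$. In the plane this means superexponential decay.

**(H1) Stabilization.** There is an integer-valued $\rho=\rho(Y)\ge0$ such that, for each $R$, both $\mathbf 1\{\rho\le R\}$ and $\mathbf 1\{\rho\le R\}\Lambda|_{Q_0}$ are functions of $(Y_w)_{|w|\le R}$. Moreover $\mathbb P(\rho>R)$ is negligible.

We write $\rho_z$ for the translate of $\rho$ to $z$.

Given $s>0$ and integers $L,\kappa\ge1$, a *tile* is a cube $L^{-1}(w+[0,1)^d)$. It is *heavy* if its $\Lambda$-mass is at least $1/\kappa$. A *chain* from $x$ to $y$ is a sequence of heavy tiles $A_1,\dots,A_k$, $k\ge1$, such that each $A_i\cup A_{i+1}$, $0\le i\le k$, has Euclidean diameter less than $s$. Here $A_0=\{x\}$ and $A_{k+1}=\{y\}$.

Let $\mathrm{Conn}_R(z)$ be the event that $\Lambda(D_R(z))>0$ and any two points of $\operatorname{supp}\Lambda\cap D_R(z)$ are joined by a chain of at most $\kappa R^{d-1}$ tiles in $D_{\kappa R}(z)$.

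**(H2) Asymptotic connectedness.** For some $s$ with $\nu[s,\infty)>0$ and some $L,\kappa$, the probability that $\mathrm{Conn}_R(0)$ fails is negligible.

Let $\mu_t$ be the $\mu$-mass of the set of balls meeting $\partial D_t$.

**(H3) Mass and radii.** One of the following holds.

- (a) $\Lambda(Q_0)\le M$ almost surely for a constant $M$, and $\nu(R,\infty)$ is negligible.
- (b) The radii are bounded, $d=2$, and $\mathbb E\Lambda(Q_0)^p<\infty$ for some $p>1$.
- (c) The radii are bounded and, for some $\kappa$,
$$\mathbb P\big(\mu_t>\kappa R^{d-1}\text{ for all integers }t\in[R,2R]\big)\text{ is negligible.}\tag{1}$$

**Theorem 1.** Under (H1)–(H3), we have $0<\lambda_c<\infty$ and the transition is sharp.

**Theorem 2.** Suppose (H1) holds with bounded $\rho$, and that $\Lambda(Q_0)$ and the radii are bounded. Then $\lambda_c>0$ and the transition is sharp. No connectivity assumption is needed.

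After rescaling space, Theorem 2 contains the sharpness theorem of [HJM], with two of its four hypotheses deleted.

Call $\Lambda$ a *street system* if it is the length measure $\mathcal H^1$ on $\Gamma=\operatorname{supp}\Lambda$ and, for some $\kappa$, the following fails with negligible probability:
$$\text{any two points of }\Gamma\cap D_R\text{ are joined by a path in }\Gamma\cap D_{\kappa R}.\tag{2}$$

**Theorem 3.** Let $\Lambda$ be a street system satisfying (H1)–(H3) for every constant radius $r>0$. Fix $\lambda>0$. Then the critical radius $r_c$ lies in $(0,\infty)$, and properties 1 and 2 hold with $r,r_c$ in place of $\lambda,\lambda_c$.

**Theorem 4.** The length measure on the edges of a planar Poisson–Delaunay or Poisson–Voronoi tessellation is a street system and satisfies (H1)–(H3) for every bounded radius law. Hence its transition is sharp in the intensity and in the radius.

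This settles the Delaunay question of [HJM], and the radius question for street systems. The unbounded-radius question is answered under (H2) and (H3a). Heavy-tailed radii are not covered, nor are unbounded radii combined with unbounded intensity. Note that property 1 requires $\nu$ to have an exponential moment, since $\theta_n\ge c\,\nu(n+1,\infty)$.

**Method.** As in [DRT1, DRT2, HJM], we use the OSSS inequality. The difficulty is that one variable $Y_z$ can change the environment in a large box, and conditioning on that box being pivotal may make the environment there atypical. We convert a pivotal box of size $R$ into a pivotal ball by clearing one surface and filling one chain, at cost $e^{CR^{d-1}}$. If the environment does not allow this, we pass to a larger box and gain a negligible factor. Recursions of this kind over pivotal boxes originate in work on Gaussian fields [DGRS, S].

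## 2. Preliminaries

Let $\zeta=(\zeta_i)$ be a countable independent family. An *algorithm* reveals distinct coordinates $i_1,i_2,\dots$, each chosen measurably from the values already seen. For a $\{0,1\}$-valued function $f$, let $\mathrm{Inf}(\zeta_i)$ be the probability that resampling $\zeta_i$ changes $f$. We need the inequality of [OSSS] for algorithms that do not stop, so we recall the proof.

**Lemma 5.** If $f$ is almost surely determined by the revealed values, then
$$2\operatorname{Var}f\le\sum_i\mathbb P(\zeta_i\text{ is revealed})\,\mathrm{Inf}(\zeta_i).$$

*Proof.* Let $\mathcal F_t$ be the information after $t$ steps. Let $\zeta^t$ agree with an independent copy of $\zeta$ at $i_1,\dots,i_t$, and with $\zeta$ elsewhere. Given $\mathcal F_{t-1}$, the family $\zeta^{t-1}$ has the law of $\zeta$, and $\zeta^t$ arises from it by resampling coordinate $i_t$. By telescoping, $\mathbb E|f(\zeta)-f(\zeta^t)|$ is at most the right-hand side.

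Since $\zeta^t$ is independent of $\mathcal F_t$, we have $\mathbb E\big|\mathbb E[f|\mathcal F_t]-f(\zeta^t)\big|=2\operatorname{Var}f$. Finally, $\mathbb E[f|\mathcal F_t]\to f$ in $L^1$. ∎

Write $\Sigma_n=\sum_{k=0}^{n-1}\theta_k$. For a constant $K$, write
$$\Delta_n=\theta_n'+\theta_n+e^{-Kn}.$$

**Lemma 6.** Let $0\le t_1<t_2\le K-1$. Let $\theta_n:[t_1,t_2]\to[0,1]$ be nondecreasing and differentiable, with $\theta_0=1$ and $\theta_n\to\theta$. Suppose that
$$\theta_n\le C_0\frac{\Sigma_n}{n}\Delta_n\qquad(n\ge1).\tag{3}$$
Then there is $t_*\in[t_1,t_2]$ such that $\theta_n(t)$ decays exponentially for $t<t_*$, and $\theta(t)\ge c(t-t_*)$ for $t>t_*$. The constant $c>0$ depends only on $C_0$ and $K$.

*Proof.* Lemma 3.1 of [DRT1] gives these conclusions, with $c=1$, for any convergent, uniformly bounded sequence of nonnegative increasing differentiable functions satisfying $F_n'\ge nF_n/\sum_{k<n}F_k$.

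Put $G_n=e^t\theta_n+e^{-n(K-t)}$. Then $G_n'\ge\Delta_n$ and $G_n'\ge ne^{-n(K-t)}$. Also $\sum_{k<n}G_k\ge\Sigma_n\ge1$. So the cited lemma applies to $F_n=(C_0e^K+1)G_n$. ∎

**Lemma 7.** Under (H1), each case of (H3) implies (1).

*Proof.* In case (a), $\mu_R\le CM\int(1+r)(R+r)^{d-1}\nu(dr)\le C'R^{d-1}$ almost surely.

In case (b), put $X_w=\Lambda(Q_w)$ and $V=\{w:|w|\le3R\}$. Choose $\alpha\in(1/p,1)$ and $0<\gamma<(1-\alpha)/2$. Call $w$ *exceptional* if $\rho_w>R^\gamma$ or $X_w>R^\alpha$. This has probability $O(R^{-p\alpha})$.

*The other sites have small total mass.* Let $\tilde X_w=X_w\mathbf 1\{w\text{ is not exceptional}\}$. By (H1), $V$ splits into $\chi\le9R^{2\gamma}$ classes, within each of which these variables are independent. Put $u=1/(\chi R^\alpha)$. Hölder's inequality over the classes, together with $e^y\le1+2y$ on $[0,1]$, gives
$$\mathbb E\exp\Big(u\sum_{w\in V}\tilde X_w\Big)\le\exp(2u|V|\,\mathbb EX_0).$$
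Hence $\sum_V\tilde X_w\le(2\mathbb EX_0+1)|V|$ except with probability $e^{-u|V|}$. This is negligible because $2-\alpha-2\gamma>1$.

*Exceptional sites meet few shells.* Let $\mathcal T=\{|w|:w\in V\text{ is exceptional}\}$. Go through the exceptional sites of $V$ in order of decreasing $\rho_w$, keeping $w$ if $D_{\rho_w}(w)$ is disjoint from the boxes already kept. Every exceptional site is within distance $2\rho_w$ of a kept site $w$. Thus $|\mathcal T|\le\sum_{w\text{ kept}}(4\rho_w+1)$.

The event $\{\rho_w=k,\ w\text{ exceptional}\}$ depends only on $Y$ in $D_k(w)$. Summing over all families of disjoint boxes and using independence gives, for each $A>0$,
$$\mathbb Ee^{A|\mathcal T|}\le\Big(1+\mathbb E\big[e^{A(4\rho+1)};\,0\text{ exceptional}\big]\Big)^{|V|}=e^{o(R)}.$$
Indeed, the inner expectation is $o(1/R)$ by Hölder's inequality, since $p\alpha>1$ and $\rho$ has all exponential moments. So $\mathbb P(|\mathcal T|\ge\delta R)$ is negligible for every $\delta>0$.

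Let the integer $r_0$ bound the radii. Then $\mu_t$ is at most the sum of $X_w$ over the shell $\big||w|-t\big|\le r_0+1$. Outside an event of negligible probability, at least $R/2$ of the shells with $t\in[R,2R]$ contain no exceptional site, and their masses sum to $O(R^2)$. One of them has mass $O(R)$. ∎

## 3. Coordinates and good scales

Assume (H1)–(H3), with one $\kappa$ serving in all conditions. Fix $0<\lambda_1<\lambda_2$ and $K=\lambda_2+1$. Constants $c,C$ are uniform in $\lambda\in[\lambda_1,\lambda_2]$ and in $n,z,j,R$.

### 3.1 Coordinates

As in [DRT2], we separate balls by size. A ball has *class* $(z,k)$ if its centre is in $Q_z$ and its radius is in $(k-1,k]$. Such a ball lies in the interior of $D_{k+1}(z)$.

In case (a), put $q_k=\min\{1,\lambda_2M\nu(k-1,k]\}$. Otherwise put $q_k=\mathbf 1\{k\le r_0\}$, where the integer $r_0$ bounds the radii. Given $Y$, class $(z,k)$ is nonempty with probability at most $q_k$. We may therefore sample its balls as a measurable function of $\Lambda|_{Q_z}$ and an independent uniform variable $U_{z,k}\in(0,1)$, in such a way that the class is empty when $U_{z,k}>q_k$.

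Call $(z,k)$ *live* if $U_{z,k}\le q_k$. Let $\sigma_z$ be the largest live $k$ at $z$, or $0$ if there is none. Put
$$\tau_z=\max(\rho_z,\sigma_z),\qquad Z_z=(Y_z,(U_{z,k})_k).$$
The $Z_z$ are iid, and $\mathbb P(\tau_z>R)$ is negligible.

### 3.2 Non-triviality

**Lemma 8.** We have $0<\lambda_c<\infty$ in Theorem 1, $\lambda_c>0$ in Theorem 2, and $0<r_c<\infty$ in Theorem 3.

*Proof.* Call $x\in R\mathbb Z^d$ *fine* if $\rho_w\le R$ whenever $|w-x|\le4\kappa R$, and an event $F_x$ holds. The events $F_x$ are translates of each other, and $F_x$ depends only on $\Lambda$ and the balls with centres in $D_{3\kappa R}(x)$.

On the lattice $R\mathbb Z^d$, this field has a range of dependence that does not depend on $R$. By [LSS], if its marginal is close enough to 1, it dominates an iid field of density as close to 1 as we wish. Then fine sites percolate, and the other sites do not, even with diagonal adjacency. In each case below we first choose $R$ large and then choose the parameter.

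- For $\lambda_c<\infty$, let $F_x$ require $\mathrm{Conn}_{2R}(x)$, $\Lambda(D_R(x))>0$, and that every heavy tile in $D_{2\kappa R}(x)$ contains the centre of a ball of radius at least $s$. Take $\lambda$ large. For neighbouring fine sites $x,x'$, the support in $D_R(x)\cup D_R(x')$ lies in one component of $O$.
- For $r_c<\infty$, let $F_x$ require a centre in $D_R(x)$. This is likely because $\Lambda(\mathbb R^d)=\infty$ by ergodicity. Take $r>3\sqrt d\,R$.
- For $r_c>0$, and for $\lambda_c>0$ with bounded radii, let $F_x=\{D_R(x)\not\leftrightarrow\partial D_{2R}(x)\}$. Take $r$, respectively $\lambda$, small. This case does not use (H2).

It remains to prove $\lambda_c>0$ in case (a). Consider sequences of $k$ distinct balls in which the first meets $D_1$ and consecutive balls overlap. Their expected number is at most $\big(C\lambda\int(1+r)^{2d}\nu(dr)\big)^k$, with $C=C(d,M)$. This tends to 0 when $\lambda$ is small. ∎

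### 3.3 Good scales

Fix an integer $b\ge100\kappa^2$ so large that
$$\mathbb P(\sigma_w\le R/8\text{ for all }|w|\le R/4)\ge\tfrac12\qquad\text{for all }R\ge b.\tag{4}$$
Put $R_j=b^j$. For $j\ge1$, the scale $R=R_j$ is *good at $z$* if the following hold.

- **(G1)** $\tau_w\le R/32$ whenever $|w-z|\le bR/8$.
- **(G2)** For some integer $t\in[R,2R]$, the set $W$ of balls of radius at most $R$ meeting $\partial D_t(z)$ has $\mu(W)\le\kappa R^{d-1}$.
- **(G3)** $\mathrm{Conn}_{6R}(z)$ holds, and $\Lambda(D_R(w))>0$ whenever $|w-z|\le5R$.

Otherwise it is *bad*. The scale $R_0$ is always bad.

Conditions (G2) and (G3) concern only $\Lambda$ in $D_{bR/8}(z)$. By (H1) and (G1), whether $R_j$ is good depends only on the $Z_w$ with $|w-z|\le R_{j+1}/4$.

Put $\varepsilon_j=2\,\mathbb P(R_j\text{ is bad at }0)$. The hypotheses and Lemma 7 give
$$\sum_j\varepsilon_j\exp(CR_{j+1}^{d-1})<\infty\quad\text{for every }C.\tag{5}$$
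Let $J_z$ be the largest $j$ such that $R_j$ is bad at $z$. It is finite almost surely. Applying (G1) at all scales from $j$ onwards gives
$$J_z<j\quad\Longrightarrow\quad\tau_w\le\max\{R_j/8,\ |w-z|/4\}\ \text{ for all }w.\tag{6}$$
Indeed, if $R_i/8<|w-z|\le R_{i+1}/8$ with $i>j$, then $\tau_w\le R_i/32<|w-z|/4$.

The next estimate has no additive error, so it can be applied to very rare events.

**Lemma 9.** Let $j\ge0$ and $R=R_{j+1}$. If the event $\{O\in\mathcal A\}$ is determined by $O\cap\{x:|x-z|\ge R\}$, then
$$\mathbb P(J_z=j,\ O\in\mathcal A)\le\varepsilon_j\,\mathbb P(O\in\mathcal A).$$

*Proof.* Take $z=0$. Let $O'$ be the union of the balls centred in the cubes $Q_w$ with $|w|>R/2$. Let $\mathcal S$ be the event that

- $\rho_w\le|w|/4$ for all $|w|>R/2$,
- $\sigma_w\le R/8$ for all $R/4<|w|\le R/2$, and
- $O'\in\mathcal A$.

By (H1), $\mathcal S$ depends only on $(Z_w)_{|w|>R/4}$. It is therefore independent of $\{R_j\text{ is bad}\}$, and of the event $\mathcal V$ in (4).

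If $\sigma_w\le R/8$ for all $|w|\le R/2$, then $O$ and $O'$ agree on $\{|x|\ge R\}$. Together with (6), this gives
$$\{J_0=j,\ O\in\mathcal A\}\subset\{R_j\text{ is bad}\}\cap\mathcal S,\qquad\mathcal V\cap\mathcal S\subset\{O\in\mathcal A\}.$$
The second inclusion yields $\mathbb P(\mathcal S)\le2\,\mathbb P(O\in\mathcal A)$. The first then proves the lemma. ∎

## 4. Pivotal boxes

Fix $n\ge2$ and let $f=\mathbf 1\{D_1\leftrightarrow T_n\}$. A ball of $\eta$ is *pivotal* if removing it changes $f$. Let $N$ be the number of pivotal balls, and $N(z,R)$ the number of those centred in $D_R(z)$.

Only balls meeting $D_n$ matter, and their $\mu$-mass is integrable. So Russo's formula for Poisson processes and the Mecke formula [LP], applied given $\Lambda$, yield
$$\theta_n'=\mathbb E\int\big(f(\eta+\delta_\beta)-f(\eta)\big)\,\mu(d\beta)=\lambda^{-1}\mathbb EN.\tag{7}$$

Let $\mathrm{Piv}_R(z)$ be the event that $D_1\leftrightarrow D_R(z)$ and $T_n\leftrightarrow D_R(z)$, but no path in $O\setminus D_R(z)$ joins $D_1$ to $T_n$. This event is increasing in $R$. Stopping paths when they first hit the box shows that it is determined by $O\cap\{|x-z|\ge R\}$. If two configurations agree on that set and give different values of $f$, then $\mathrm{Piv}_R(z)$ holds in both.

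The event is empty when $D_R(z)\cap D_n=\emptyset$. Hence
$$a(R):=\sum_z\mathbb P(\mathrm{Piv}_R(z))\le(2n+2R+1)^d.\tag{8}$$

**Lemma 10.** Let $j\ge1$, $R=R_j$ and $|z|>5R$. Then
$$\mathbb P(J_z<j,\ \mathrm{Piv}_R(z))\le e^{CR^{d-1}}\,\mathbb EN(z,6\kappa R).$$

*Proof.* Condition on an environment satisfying (G2) and (G3) at scale $R$. Take the least $t$ in (G2) and the corresponding set $W$.

Let $\mathcal E$ be the set of configurations with $f=0$ for which there are $x,y\in\operatorname{supp}\Lambda\cap D_{6R}(z)$ such that $x$ is the centre of a ball, $x\leftrightarrow D_1$ and $y\leftrightarrow T_n$.

*Step 1: clearing a surface.* We claim that $\eta\setminus W\in\mathcal E$ on the event $\{J_z<j\}\cap\mathrm{Piv}_R(z)$.

By (6), every ball of $\eta$ meeting $D_{2R}(z)$ has radius at most $R$, and every ball meeting $D_{4R}(z)$ has its centre in $D_{6R}(z)$. In particular, no ball of $\eta\setminus W$ meets $\partial D_t(z)$. Since $D_1$ lies outside $D_{4R}(z)$, no path from $D_1$ in $\eta\setminus W$ enters $D_R(z)$. Thus $f(\eta\setminus W)=0$.

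The removed balls lie in the interior of $D_{4R}(z)$. A path from $D_1$ to $D_R(z)$ therefore survives up to its first visit to $D_{4R}(z)$. Let $x$ be the centre of a ball containing the point of that visit.

If $T_n$ misses $D_{4R}(z)$, we find $y$ in the same way. Otherwise $T_n$ contains a box $D_R(w)$ with $|w-z|\le5R$, and (G3) provides a support point $y$ in that box. This proves the claim.

By independence of the Poisson process on $W$ and on its complement,
$$\mathbb P^\Lambda(\eta\setminus W\in\mathcal E)\le e^{\lambda\mu(W)}\,\mathbb P^\Lambda(\mathcal E)\le e^{CR^{d-1}}\,\mathbb P^\Lambda(\mathcal E).$$

*Step 2: filling a chain.* For $\eta\in\mathcal E$, take a chain from $x$ to $y$ as in (G3). Let $I$ be the set of its tiles that contain no centre of a ball of radius at least $s$. A ball of radius at least $s$ centred in a tile covers the preceding and following members of the chain. So adding one such ball in each tile of $I$ makes $f=1$.

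There are at most $e^{CR^{d-1}}$ possible sets $I$, because each tile in a chain has boundedly many possible successors. Fix one, $I=\{A_1,\dots,A_l\}$, with $l\le CR^{d-1}$. Let $\mathcal E_I\subset\mathcal E$ be the event that $I$ can arise in this way.

The sets $W_i=A_i\times[s,\infty)$ are disjoint and satisfy $\lambda\mu(W_i)\ge c$. Sample independent balls $\beta_i$ from $\mu$ normalized on $W_i$, and put $\eta_i=\eta+\delta_{\beta_1}+\dots+\delta_{\beta_i}$. For every event $H$ and every $0\le i\le l$,
$$\begin{aligned}
\mathbb P^\Lambda(\eta\in\mathcal E_I,\ \eta_i\in H)&\le\mathbb P^\Lambda\big(\eta(W_k)=0\ \forall k\le i,\ \eta_i\in H\big)\\
&=\frac{\mathbb P^\Lambda\big(\eta(W_k)=1\ \forall k\le i,\ \eta\in H\big)}{\prod_{k\le i}\lambda\mu(W_k)}\le C^i\,\mathbb P^\Lambda(H).
\end{aligned}\tag{9}$$
Take $H=\{N(z,6\kappa R)\ge1\}$. On $\mathcal E_I$, the first $\eta_i$ with $f(\eta_i)=1$ belongs to $H$. Summing (9) over $i$ and $I$ gives $\mathbb P^\Lambda(\mathcal E)\le e^{CR^{d-1}}\mathbb P^\Lambda(H)$. Now average over $\Lambda$. ∎

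**Proposition 11.** For all integers $R\ge1$, we have $a(R)\le e^{CR^{d-1}}\Delta_n$.

*Proof.* Write $a_j=a(R_j)=a_j^{\rm far}+a_j^{\rm near}$, according to whether $|z|>5R_j$ or not.

For $j\ge1$, monotonicity of $\mathrm{Piv}$ and Lemma 9 give
$$\mathbb P(J_z\ge j,\ \mathrm{Piv}_{R_j}(z))\le\sum_{i\ge j}\varepsilon_i\,\mathbb P(\mathrm{Piv}_{R_{i+1}}(z)).$$
Add the bound of Lemma 10, sum over far $z$, and use (7). Each pivotal ball is counted $O(R_j^d)$ times, so
$$a_j^{\rm far}\le e^{CR_j^{d-1}}\theta_n'+\sum_{i\ge j}\varepsilon_ia_{i+1}.\tag{10}$$

We now bound the near part. If $n\le5R_{j+1}$, then trivially
$$a_j^{\rm near}\le CR_j^d\le e^{CR_j}e^{-Kn}.$$
Suppose $n>5R_{j+1}$. For near $z$, the event $\mathrm{Piv}_{R_j}(z)$ implies $D_{6R_j}\leftrightarrow T_n$. A union bound gives $a_j^{\rm near}\le CR_j^{2d}\theta_{n-6R_j}$.

If $D_1\leftrightarrow T_{n-6R_j}$ but $f=0$, then $\mathrm{Piv}_{R_{j+1}}(w)$ holds for some $w$ with $|w|=n$. Such a $w$ is far at scale $j+1$. Therefore
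$$\theta_{n-6R_j}\le\theta_n+a_{j+1}^{\rm far}.$$

Combine these bounds with (10) at scales $j$ and $j+1$. We obtain a constant $C_1$ such that, for all $j\ge1$,
$$a_j\le e^{C_1R_j^{d-1}}\Delta_n+C_1R_j^{2d}\sum_{i\ge j}\varepsilon_ia_{i+1}.\tag{11}$$
By (5), we can choose $j_0$, independent of $n$, with
$$C_1\sum_{i\ge j_0}R_i^{2d}\varepsilon_ie^{C_1R_{i+1}^{d-1}}\le\tfrac12.$$
The quantity $\Xi=\sup_{j\ge j_0}a_je^{-C_1R_j^{d-1}}$ is finite by (8). By (11), $\Xi\le\Delta_n+\Xi/2$, so $\Xi\le2\Delta_n$. The proposition follows because $a(R)$ is increasing in $R$. ∎

## 5. Proofs of Theorems 1 and 2

### The algorithm

Fix $m\in\{1,\dots,n\}$. Call a pair $(w,k)$ *eligible* once $D_{k+1}(w)$ meets $\partial D_m$, or is joined to it by balls already discovered.

Repeatedly process the first unprocessed eligible pair in a fixed enumeration. To process $(w,k)$, reveal $U_{w,k}$. If the pair is live, also reveal $Y$ in $D_0(w),D_1(w),\dots,D_{\rho_w}(w)$, skipping known values. By (H1), this is a legitimate rule and it determines the balls of class $(w,k)$.

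Every eligible pair is eventually processed. Hence the algorithm discovers every ball in every component of $O$ that meets $\partial D_m$. Since each path from $D_1$ to $T_n$ meets $\partial D_m$, the algorithm determines $f$.

By stationarity, $\mathbb P(D_1(w)\leftrightarrow\partial D_m)\le\theta_{|m-|w||}$. Since $\theta_k$ is nonincreasing in $k$, a union bound gives
$$\frac1n\sum_{m=1}^n\mathbb P(D_R(z)\leftrightarrow\partial D_m)\le2(2R+1)^d\,\frac{\Sigma_n}n.\tag{12}$$

### Proof of Theorem 1

*The variables $U_{z,k}$.* Such a variable is revealed only if $D_{k+1}(z)\leftrightarrow\partial D_m$. Its revealment probability, averaged over $m$, is thus at most $Ck^d\Sigma_n/n$.

Resampling it changes $f$ only if $\mathrm{Piv}_{k+1}(z)$ holds and the pair is live before or after resampling. These two events are independent, so
$$\sum_z\mathrm{Inf}(U_{z,k})\le2q_k\,a(k+1).$$

*The variables $Y_z$.* Suppose $J_z=j$, and put $R=R_{j+1}$. By (6), any $w$ with $\rho_w\ge|w-z|$ satisfies $|w-z|\le R/8$ and $\sigma_w\le R/8$. Only such sites $w$ can cause $Y_z$ to be revealed, and only their balls can change when $Y_z$ is resampled.

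So $Y_z$ is revealed only if $D_R(z)\leftrightarrow\partial D_m$. By Lemma 9, (12) and (5), its averaged revealment probability is at most
$$C\sum_j\varepsilon_jR_{j+1}^d\frac{\Sigma_n}n\le C\frac{\Sigma_n}n.$$
Resampling $Y_z$ does not change any $\sigma_w$, so it leaves $O\cap\{|x-z|\ge R\}$ unchanged. It therefore changes $f$ only on $\mathrm{Piv}_R(z)$. Lemma 9 gives
$$\sum_z\mathrm{Inf}(Y_z)\le\sum_j\varepsilon_j\,a(R_{j+1}).$$

*Conclusion.* Apply Lemma 5, average over $m$, and use Proposition 11:
$$\theta_n(1-\theta_n)\le C\frac{\Sigma_n}n\Big(\sum_kq_kk^da(k+1)+\sum_j\varepsilon_ja(R_{j+1})\Big)\le C\frac{\Sigma_n}n\Delta_n.$$
The last step uses (5) and the fact that $q_k$ is negligible.

By Jensen's inequality, with probability at least $c$ no ball meets $D_1$. Thus $1-\theta_n\ge c$ for $n\ge2$. This proves (3), the case $n=1$ being trivial.

By Lemma 8, we may choose $\lambda_1<\lambda_c<\lambda_2$. The point $t_*$ of Lemma 6 must then equal $\lambda_c$. Decay for $\lambda<\lambda_1$ follows by monotonicity. ∎

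### Proof of Theorem 2

Use the same coordinates and algorithm. Only finitely many coordinates at each site $z$ have nonzero influence. For a fixed $R$, each of them is revealed only if $D_R(z)\leftrightarrow\partial D_m$, and affects only the set $W$ of balls centred in $D_R(z)$.

Let $\eta'$ be the configuration after resampling one such coordinate. The pair $(\eta,\eta')$ is exchangeable and $\eta\setminus W\subset\eta'$. So the influence equals
$$2\,\mathbb P\big(f(\eta)=1,\ f(\eta')=0\big)\le2\,\mathbb P\big(f(\eta)=1,\ f(\eta\setminus W)=0\big).$$
The right-hand side involves only one environment. This is why no connectivity assumption is needed.

We finish with a Poisson estimate as in [HJM]. Given $\Lambda$ and $\eta\setminus W$, write $\eta|_W=\{\beta_1,\dots,\beta_P\}$. Here the $\beta_i$ are iid, and $P$ is an independent Poisson variable of mean $u\le C$.

Condition also on $(\beta_i)$. Let $k\in\{0,1,\dots,\infty\}$ be the least number such that adding $\beta_1,\dots,\beta_k$ to $\eta\setminus W$ gives $f=1$. The event above is $\{1\le k\le P\}$. We have $\mathbb P(P\ge k)\le e^u\,\mathbb P(P=k)$, and $\beta_k$ is pivotal when $P=k\ge1$.

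Hence the influence is at most $C\,\mathbb EN(z,R)$. Lemma 5, (7) and (12) give (3). Lemmas 6 and 8 complete the proof. If $\lambda_c=\infty$, then $t_*=\lambda_2$ for every choice of $\lambda_2$. ∎

## 6. Proof of Theorem 3

We enlarge a random subset of the balls, in the spirit of [AG].

Fix $0<r_1<r_2$. Let $r_1\le r<r+h\le r_2$ with $h\le1$. For $v\in[0,h/2]$, give each ball radius $r+h$ with probability $v/h$, and radius $r$ otherwise. Call the balls of radius $r$ *small*. We prove (3) for the parameter $v$, with $K=2$ and with a constant independent of $r,h,v$.

Let $N^*$ count the small balls whose enlargement to radius $r+h$ changes $f$ from 0 to 1. Define $N^*(z,R)$ accordingly. Russo's formula, applied given the centres, replaces (7) by
$$\theta_n'(v)\ge h^{-1}\,\mathbb EN^*.\tag{13}$$

In Section 3, take $s=r_1$, $r_0=\lceil r_2\rceil$ and $b\ge r_0$. Impose (G2) for the constant radius $r_2$, which implies it for all our mixtures. Add to (G3) the property (2) for the box $D_{6\kappa R}(z)$. Then Section 3 holds uniformly in $r,h,v$.

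We claim that Lemma 10 holds with right-hand side
$$e^{CR^{d-1}}h^{-1}\,\mathbb EN^*(z,6\kappa^2R).\tag{14}$$
Step 1 is unchanged. In Step 2, let $W_i$ be the set of small balls centred in $A_i$. It has intensity at least $\lambda/(2\kappa)$, so (9) still holds.

For a configuration with $f=0$, define
$$g(x)=\inf\{t>0:\text{adding }B(x,t)\text{ makes }f=1\}.$$
This function is 1-Lipschitz. Let $H$ be the event that $f=0$ and $\Gamma\cap D_{6\kappa R}(z)$ contains both the centre $x$ of a ball and a point $x'$ with $g(x')\le r$. On $\mathcal E_I$, the last $\eta_i$ with $f(\eta_i)=0$ belongs to $H$. So again $\mathbb P^\Lambda(\mathcal E)\le e^{CR^{d-1}}\mathbb P^\Lambda(H)$.

On $H$ there are two cases.

- If $g(x)<r+h$, then the ball at $x$ is small and is counted by $N^*(z,6\kappa^2R)$.
- Otherwise, join $x'$ to $x$ by a path in $\Gamma\cap D_{6\kappa^2R}(z)$. Along it, $g$ takes every value in $(r,r+h)$. Since $g$ is 1-Lipschitz, the set $G=\{r<g<r+h\}\cap D_{6\kappa^2R}(z)$ has $\Lambda(G)\ge h$.

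A small ball added at a point of $G$ is counted by $N^*$. So the Mecke formula gives
$$\mathbb E^\Lambda N^*(z,6\kappa^2R)\ge\tfrac\lambda2\,\mathbb E^\Lambda[\Lambda(G);\,f=0].$$
Combining the two cases,
$$\mathbb P^\Lambda(H)\le\Big(1+\frac2{\lambda h}\Big)\mathbb E^\Lambda N^*(z,6\kappa^2R).$$
This proves (14).

Together, (13) and (14) give (10) with a constant independent of $h$. The rest of the proofs of Proposition 11 and of (3) use the derivative only through (10). So Lemma 6 applies on $[0,h/2]$, with $c$ independent of $r$ and $h$.

If $r<r_c$, choose $h$ with $r+h<r_c$. Then $\theta(v)=0$ for all $v$, so $t_*=h/2$. This gives exponential decay at $v=0$, that is, at radius $r$.

Finally, take $r_1=r_c$, $r_2=r_c+2$ and $r=r_c+h$. Then $\theta>0$ at $v=0$, so $t_*=0$. By monotonicity, the percolation probability at radius $r_c+2h$ is at least $ch/2$, for every $h\le1$. ∎

## 7. Proof of Theorem 4

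Let $\Pi$ be a homogeneous planar Poisson process, and put $Y_z=(\Pi\cap Q_z)-z$. Let $\Gamma$ be the union of the Delaunay edges or of the Voronoi edges of $\Pi$. Write $V_p$ for the Voronoi cell of $p\in\Pi$.

### Stabilization and mass

Let $\mathcal D(a,\ell)$ be the event that every point of $D_{a+\ell}$ is at distance less than $\ell$ from $\Pi$. It depends only on $\Pi\cap D_{a+2\ell}$, and it fails with probability at most $C(1+a/\ell)^2e^{-c\ell^2}$.

On this event, every empty open disc whose closure meets $D_a$ has radius less than $\ell$. Otherwise it would contain an empty disc of radius $\ell$ centred in $D_{a+\ell}$. Both tessellations are defined by empty discs, so on this event $\Gamma\cap D_a$ is determined by $\Pi\cap D_{a+2\ell}$.

Thus (H1) holds with
$$\rho=1+2\min\{\ell\in\{1,2,\dots\}:\mathcal D(1,\ell)\text{ holds}\}.$$
Moreover, $\Lambda(Q_0)\le\sqrt2\,(\#(\Pi\cap D_\rho))^2$, which has all moments. This gives (H3b).

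### Reduction of (H2) to walks

Let $R$ be large and $\ell=R^{2/3}$. We work on $\mathcal D(10R,\ell)$, which fails with negligible probability $O(e^{-cR^{4/3}})$.

Every Delaunay triangle meeting $D_{8R}$ has circumradius less than $\ell$. Every Voronoi cell meeting $D_{8R}$ lies within distance $\ell$ of its nucleus, because it is convex and contains no point at distance exactly $\ell$ from the nucleus. In particular, $\Lambda(D_R)>0$. Property (2) also follows: take the straight segment and bypass each face along its boundary.

Fix $s>0$. A *walk* is a sequence of points of $\Gamma$ with steps of length at most $s/3$. Since $\Gamma$ is connected and unbounded, $\Lambda(B(x,s/10))\ge s/10$ for all $x\in\Gamma$.

Choose $L$ so that tiles have diameter at most $s/10$. Replace each point $x$ of a walk by a tile of largest mass among those meeting $B(x,s/10)$. For large $\kappa$, this turns the walk into a chain. So (H2) follows if any $x,y\in\Gamma\cap D_R$ are joined by a walk of $O(R)$ steps. Such a walk automatically stays in a box of size $O(R)$.

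### Delaunay edges

Keil and Gutwin [KG] proved that any two vertices $p,q$ of a finite planar Delaunay triangulation are joined by an edge path of length at most $2.42\|p-q\|$. This extends to $\Pi$: apply it to $\Pi\cap D_m$ and let $m\to\infty$, noting that the triangulations eventually agree on every bounded set.

The points $x$ and $y$ lie on edges of length less than $2\ell$. They are therefore joined by a path in $\Gamma$ of length $O(R)$.

### Voronoi edges

Here we use an averaging argument, starting from a local estimate.

*Claim.* If $p\in\Pi\cap D_{2R}$, $a\in\Pi$ and $\|a-p\|\le\sqrt\ell$, then any point of $\partial V_p$ is joined to any point of $\partial V_a$ by a walk of $O(R)$ steps.

Indeed, $[p,a]\cap\Gamma$ has $O(\sqrt\ell)$ gaps longer than $s/3$. Each gap is a chord of a cell of perimeter at most $2\pi\ell$, and can be bypassed in $O(\ell)$ steps. The rest of the segment takes $O(\sqrt\ell)$ steps, and moving along $\partial V_p$ and $\partial V_a$ takes $O(\ell)$. The total is $O(\ell^{3/2})=O(R)$.

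Now let $x\in\partial V_p$, so that $p\in D_{2R}$. Choose $\xi$ uniformly in $D_R$. Almost surely, the segment $(p,\xi]$ avoids $\Pi$ and crosses a sequence of Delaunay edges $e_1,\dots,e_k$. Their dual Voronoi edges $e_1^*,\dots,e_k^*$ form a path from a vertex of $V_p$ to the circumcentre $o(\xi)$ of the triangle containing $\xi$.

For a Delaunay edge $e$, let $\delta(e)$ be the distance from $p$ to its farther endpoint, and write $\|e\|$ for its length. By the claim, we can walk in $O(R)$ steps from $x$ to the end of the last $e_i^*$ with $\delta(e_i)\le\sqrt\ell$. If there is no such edge, we walk to the start of the path instead.

An edge $e$ not incident to $p$ subtends an angle of at most $\pi\|e\|/\delta(e)$ at $p$. So it is crossed with probability at most $C\|e\|/\delta(e)$. The remaining path therefore has expected length at most
$$C\sum_{e:\ \sqrt\ell<\delta(e)\le CR}\frac{\|e\|\,\|e^*\|}{\delta(e)},\tag{15}$$
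where the sum is over edges meeting $D_{2R}$.

The triangle spanned by $e^*$ and an endpoint of $e$ has area $\|e\|\|e^*\|/4$, and lies within distance $\delta(e)+\ell$ of $p$. These triangles have disjoint interiors. Hence the edges with $t<\delta(e)\le2t$ contribute at most $C(t+\ell)^2/t$ to (15). Summing over $t=2^i\sqrt\ell\le CR$ gives $O(R+\ell^{3/2})=O(R)$.

The same holds for $y$. So for some $\xi$, both $x$ and $y$ reach $o(\xi)$ in $O(R)$ steps. This proves (H2). ∎

**Remark.** Lebesgue measure on a fixed-width neighbourhood of either network also satisfies (H1) and (H2), by the same empty-disc argument and the same walks. Its local intensity is bounded. For these thickened streets, Theorem 1 therefore allows every radius law with a superexponential tail.
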